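\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem*{theorema}{Theorem A}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Large deviations for $S$-unimodal maps]{A short proof of the Large Deviation Principle\\ for $S$-unimodal maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Takahasi and Tsujii proved the level-2 Large Deviation Principle for every $S$-unimodal map with a non-flat critical point. We give a short proof of their theorem, including the formula for the rate function. It uses neither renormalization nor the earlier theorem for topologically exact maps.
\end{abstract}

\maketitle

\section{Introduction}

Whatever the typical orbits of a dynamical system do in the long run, some orbits imitate a different invariant measure for a long finite time. Large deviations theory asks how much volume these orbits occupy. The Large Deviation Principle (LDP) answers this question, on the exponential scale, by a single function on the space of measures.

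For uniformly hyperbolic systems the LDP goes back to Takahashi \cite{Tak84}, Orey \& Pelikan \cite{OP89} and Kifer \cite{Kif90}. For interval maps with critical points, it was obtained for a positive measure set of quadratic maps by Chung \& Takahasi \cite{CT12}. Chung, Rivera-Letelier \& Takahasi \cite{CRT} then proved it for all topologically exact maps with H\"older derivative and non-flat critical points. Takahasi \& Tsujii \cite{TT} removed the exactness assumption for $S$-unimodal maps, and showed that it cannot be removed for bimodal ones. Their proof follows orbits down the sequence of renormalization cycles. It builds a Markov partition at each level, estimates the transitions between levels by coarse graining, and invokes \cite{CRT} on the deepest level. The work \cite{CRT} in turn rests on Katok--Pesin theory and on a delicate construction of diffeomorphic pullbacks, the Uniform Scale Lemma. The purpose of this paper is to prove the theorem of Takahasi and Tsujii directly, with none of these tools.

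We keep the setting of \cite{TT}. Let $X$ be a compact non-degenerate interval, and let $f\colon X\to X$ be a $C^1$ map with $f(\partial X)\subset\partial X$ whose only critical point $c$ is an interior extremum. We call $f$ {\it $S$-unimodal} if it is $C^3$ with negative Schwarzian derivative away from $c$, and $|f'|>1$ at any fixed point in $\partial X$. The critical point is {\it non-flat} if $|\psi\circ f|=|\varphi|^l$ near $c$, for some $l>1$ and local $C^3$ diffeomorphisms $\varphi,\psi$ with $\varphi(c)=\psi(f(c))=0$. We write $|A|$ for the Lebesgue measure of $A$, and $\mathcal M$ for the space of Borel probability measures on $X$ with the weak* topology. The empirical measures are $\delta_x^n=\frac1n\sum_{k=0}^{n-1}\delta_{f^k(x)}$.

\begin{theorema}[Takahasi \& Tsujii \cite{TT}]
Let $f$ be an $S$-unimodal map with a non-flat critical point. There is a convex lower semicontinuous function $I\colon\mathcal M\to[0,\infty]$ such that
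\begin{align*}
\liminf_{n\to\infty}\frac1n\log|\{x\in X\colon\delta_x^n\in\mathcal G\}|&\geq-\inf_{\mathcal G}I\quad\text{for all open }\mathcal G\subset\mathcal M,\\
\limsup_{n\to\infty}\frac1n\log|\{x\in X\colon\delta_x^n\in\mathcal C\}|&\leq-\inf_{\mathcal C}I\quad\text{for all closed }\mathcal C\subset\mathcal M.
\end{align*}
\end{theorema}

As usual $\log0=-\infty$ and $\inf\emptyset=\infty$. We obtain the same formula for $I$ as \cite{TT}. For $\mu$ in the set $\mathcal M(f)$ of invariant measures, let $h(\mu)$ be its entropy and put
\[
\chi^+(\mu)=\int\max\Big\{0,\lim_{n\to\infty}\frac1n\log|(f^n)'|\Big\}\,d\mu,\qquad F(\mu)=h(\mu)-\chi^+(\mu).
\]
Extend the {\it free energy} $F$ by $-\infty$ to the rest of $\mathcal M$. We prove Theorem~A with
\begin{equation}\label{rate}
I(\mu)=-\inf_{\mathcal G\ni\mu}\sup_{\mathcal G}F,
\end{equation}
where $\mathcal G$ runs over the open neighborhoods of $\mu$.

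In \S2 we recall the only two facts we need from one-dimensional dynamics: Singer's theorem and the absence of wandering intervals. Everything else that we quote is textbook ergodic theory or convex analysis. The lower bound is proved in \S3 and the upper bound in \S4. Throughout, we cut an interval into pieces whose images have a prescribed size, and {\it we never require an iterate of $f$ to be monotone on a piece}.

For the lower bound, size is measured by an ergodic measure $\mu$. Since $\mu(f(J))\geq\mu(J)$, the size of the last image controls all the earlier ones. This replaces Katok--Pesin theory. Images of intervals containing $c$ are nested, and this orders the ergodic measures so that an orbit can visit them one after another. This replaces renormalization.

For the upper bound we estimate the integrals $\int e^{S_n\phi}dx$ of exponentiated Birkhoff sums, which makes coarse graining unnecessary. Until an orbit first comes near $c$, the variational principle applies. From then on, size is measured by length, and the pieces form horseshoes. Only an upper bound for the derivative on each piece is needed, and such a bound survives folding. This replaces the Uniform Scale Lemma.

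Several ingredients come from earlier work. Gluing ergodic components in a definite order is the plan of \cite[\S3]{TT}. The counting in Lemma~\ref{block} follows Katok \cite{Kat80}, and horseshoes defined by covering go back to Misiurewicz \& Szlenk \cite{MS80}. Deriving the upper bound from a pressure is the method of \cite{Kif90}, and producing the required measures from horseshoes is that of \cite{Chu11,CT12,CRT}. Lemma~\ref{derivative} is a one-sided relative of the sub-exponential distortion bounds in \cite[\S3]{CRT}. The alternative in the proof of Lemma~\ref{near} resembles Guckenheimer's analysis of sensitive dependence \cite{Guc79}.

\section{Preliminaries}

From now on $f$ is as in Theorem~A. After an affine change of coordinate, $X=[0,1]$ and $c$ is a maximum.

\subsection{Notation}\label{notation}
An {\it interval} is a compact non-degenerate subinterval of $X$, unless we say otherwise. The {\it iterates} of an interval $J$ are the intervals $f^k(J)$, $k\geq0$. To {\it cut} $J$ is to write it as a finite union of intervals with disjoint interiors. We write $\|\cdot\|$ for the supremum norm and $S_n\phi=\sum_{k=0}^{n-1}\phi\circ f^k$. Note that $\|f'\|>1$. Since $f^k$ is Lipschitz on $J$,
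\begin{equation}\label{lip}
|J\cap f^{-k}(A)|\geq\frac{|A|}{\sup_J|(f^k)'|}\quad\text{for every Borel set }A\subset f^k(J).
\end{equation}

We metrize $\mathcal M$ by $d(\mu,\nu)=\sup|\int g\,d\mu-\int g\,d\nu|$, the supremum being over $1$-Lipschitz functions $g$. This metric is jointly convex and bounded by $1$, and
\begin{equation}\label{metric}
d(\delta_x^n,\delta_y^n)\leq\frac1n\sum_{k=0}^{n-1}|f^k(x)-f^k(y)|,\qquad d(\delta_x^n,\delta_{f^k(x)}^n)\leq\frac kn.
\end{equation}

\subsection{Attracting periodic orbits and wandering intervals}
We use the following classical theorems.

\begin{itemize}
\item[(S)] (Singer \cite{Sin78}; \cite[Chapter~II, Theorem~6.1]{dMvS}.) At most one periodic orbit of $f$ fails to be hyperbolic repelling. If such an orbit $O$ exists, it is attracting, possibly from one side only, and $c$ lies in its immediate basin. Thus there is an open interval $B\ni c$ whose points converge to $O$, uniformly on compact subsets, and which is entered by every orbit that converges to $O$ without landing on it.

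\item[(W)] (No wandering intervals \cite{Guc79,Lyu89}; \cite[Chapter~II, Lemma~3.1 and Chapter~IV, Theorem~A]{dMvS}.) If no iterate of an interval $J$ has $c$ in its interior, then every point of $J$ converges to a periodic orbit.
\end{itemize}

If $O$ exists, let $\delta_O$ be the invariant probability measure on it. Then $F(\delta_O)=0$. If $O$ does not exist, then $c$ is not periodic, and we put $B=\{c\}$.

\begin{lemma}\label{hit}
Every interval has an iterate that meets $B$. If $O$ does not exist, every interval has an iterate with $c$ in its interior.
\end{lemma}

\begin{proof}
Suppose that no iterate of $J$ has $c$ in its interior. By (S) there are countably many periodic points, so only countably many points land on one. By (W), some point of $J$ converges to a periodic orbit without landing on it. That orbit cannot be hyperbolic repelling. Hence it is $O$, and the point enters $B$.
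\end{proof}

\subsection{Lyapunov exponents}\label{lyap}
For every $\mu\in\mathcal M$ put $\lambda(\mu)=\int\log|f'|\,d\mu\in[-\infty,\infty)$. The function $\lambda$ is upper semicontinuous on $\mathcal M$, because $\log|f'|$ is a decreasing limit of continuous functions. Moreover
\[|(f^n)'(x)|=e^{n\lambda(\delta_x^n)}.\]
If $\mu$ is ergodic, then $\chi^+(\mu)=\max\{0,\lambda(\mu)\}$ by Birkhoff's theorem. On $\mathcal M(f)$ the functions $h$ and $\chi^+$ are bounded and affine. Each of $h$, $\chi^+$ and $\lambda$ equals its average over the ergodic decomposition (for $h$, see \cite[Theorem~8.4]{Wal82}).

We denote by $\mathcal E$ the set of ergodic measures other than $\delta_O$.

\subsection{Cutting an interval}

\begin{lemma}\label{cut}
Let $J$ be an interval and let $\omega([x,y])$ be a continuous function of $x\leq y$ in $J$. Suppose that $\omega$ vanishes on singletons, is monotone under inclusion, and satisfies $\omega([x,z])\leq\omega([x,y])+\omega([y,z])$. If $0<\kappa\leq\omega(J)$, then $J$ can be cut into intervals $W$ with $\kappa\leq\omega(W)\leq2\kappa$.
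\end{lemma}

\begin{proof}
Going from left to right, cut off intervals with $\omega=\kappa$ for as long as possible. By uniform continuity this stops after finitely many steps. The remainder has $\omega<\kappa$, and we attach it to the last interval.
\end{proof}

\section{Large deviations lower bound}

\subsection{Key lower bound}
For $\mu\in\mathcal M$ and an interval $J$, put
\[
s(\mu,J)=\lim_{r\to0}\liminf_{n\to\infty}\frac1n\log|\{x\in J\colon d(\delta_x^n,\mu)<r\}|.
\]
By \eqref{lip} and \eqref{metric},
\begin{equation}\label{pull}
s(\mu,J)\geq s(\mu,f^k(J))\quad\text{for every }k\geq0.
\end{equation}

\begin{prop}\label{low}
If $\mu$ is a finite convex combination of ergodic measures, then $s(\mu,X)\geq F(\mu)$.
\end{prop}

\begin{proof}[Proof of the lower bound in Theorem~A]
Let $\mathcal G$ be open, let $\mu\in\mathcal G\cap\mathcal M(f)$, and let $\tau$ be the ergodic decomposition of $\mu$. Partition $\mathcal M$ into finitely many Borel sets $\mathcal A_i$ of diameter less than $r$. Whenever $\tau(\mathcal A_i)>0$, pick an ergodic $\mu_i\in\mathcal A_i$ at which $F$ is at least its $\tau$-average over $\mathcal A_i$. Then $\mu'=\sum_i\tau(\mathcal A_i)\mu_i$ satisfies $F(\mu')\geq F(\mu)$ and $d(\mu,\mu')\leq r$. For small $r$ we have $\mu'\in\mathcal G$, so Proposition~\ref{low} gives
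\[
\liminf_{n\to\infty}\frac1n\log|\{x\colon\delta_x^n\in\mathcal G\}|\geq\sup_{\mathcal G}F.
\]
By \eqref{rate}, the right side is at least $-\inf_{\mathcal G}I$. Taking $\mathcal G=\mathcal M$ shows also that $I\geq0$.
\end{proof}

\subsection{Approximation of an ergodic measure}

\begin{lemma}\label{block}
Let $\mu\in\mathcal E$, let $J$ be an interval with $\mu(J)>0$, and let $\varepsilon>0$. There is a finite collection $\mathscr T$ of intervals of positive $\mu$-measure with the following property. For all large $n$, there are at least $e^{(h(\mu)-\varepsilon)n}$ intervals $W\subset J$ with disjoint interiors such that
\begin{itemize}
\item[(a)] $f^n(W)$ contains an element of $\mathscr T$;
\item[(b)] $d(\delta_y^n,\mu)<\varepsilon$ for every $y\in W$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose first that $\mu$ has an atom. Then it is carried by the orbit of a hyperbolic repelling periodic point $z\in J$, and $h(\mu)=0$, so one interval $W$ suffices. Let $p$ be twice the period of $z$. Take an interval $T\subset J$ with endpoint $z$ on which $(f^p)'>1$. The inverse branch $g\colon T\to T$ of $f^p$ is a contraction fixing $z$. Put $\mathscr T=\{f^j(T)\colon0\leq j<p\}$ and $W=g^q(T)$, where $q=\lfloor n/p\rfloor$. Then (a) holds. Since $f^{pi}(W)=g^{q-i}(T)$ shrinks to $z$ as $q-i\to\infty$, (b) holds for large $n$.

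Now suppose that $\mu$ has no atom. Choose a partition $\mathscr P$ of $X$ into $b$ connected sets of length less than $\varepsilon/3$, so fine that $h(\mu,\mathscr P)>h(\mu)-\varepsilon/3$. Choose $\theta\in(0,\varepsilon/3)$ with $\theta\log b<\varepsilon/3$, and then $\kappa\in(0,\mu(J)]$ with $4(b+1)\kappa<\theta$. Let $E$ be the union of all intervals of $\mu$-measure at most $2\kappa$ that contain an endpoint of an element of $\mathscr P$. Then $\mu(E)\leq4(b+1)\kappa<\theta$.

Write $\mathscr P^n=\bigvee_{k=0}^{n-1}f^{-k}\mathscr P$, and let $G_n$ be the set of $x\in J$ such that
\[
d(\delta_x^n,\mu)<\frac\varepsilon3,\qquad\delta_x^n(E)<\theta,\qquad\mu(\mathscr P^n(x))<e^{-(h(\mu)-\varepsilon/3)n}.
\]
By the theorems of Birkhoff and Shannon--McMillan--Breiman, $\mu(G_n)\to\mu(J)$.

Since $\mu$ has no atom and $\mu(f^n(J))\geq\mu(J)\geq\kappa$, Lemma~\ref{cut} cuts $J$ into intervals $W$ with
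\[\kappa\leq\mu(f^n(W))\leq2\kappa.\]
Obtain $\mathscr T$ by cutting $X$ into intervals of $\mu$-measure in $(0,\kappa/3]$. Every interval of measure at least $\kappa$ contains one of them, so (a) holds for every $W$.

Suppose that $W$ contains a point $x\in G_n$. For $k<n$, invariance gives $\mu(f^k(W))\leq\mu(f^n(W))\leq2\kappa$. Hence $f^k(W)$ lies in a single element of $\mathscr P$ unless $f^k(x)\in E$, and the latter happens for fewer than $\theta n$ values of $k$. This has two consequences. First, \eqref{metric} gives $d(\delta_y^n,\delta_x^n)\leq\varepsilon/3+\theta$ for $y\in W$, which proves (b). Second, $W$ meets at most $b^{\theta n}$ elements of $\mathscr P^n$, so that
\[\mu(W\cap G_n)\leq e^{-(h(\mu)-2\varepsilon/3)n}.\]
Therefore at least $\mu(G_n)e^{(h(\mu)-2\varepsilon/3)n}$ of the intervals $W$ meet $G_n$. For large $n$ this exceeds $e^{(h(\mu)-\varepsilon)n}$.
\end{proof}

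Property (b) also controls the derivative. Let $t>\lambda(\mu)$ be real. If $\varepsilon$ is small enough, then $|(f^n)'|\leq e^{tn}$ on each $W$, by the upper semicontinuity of $\lambda$. Suppose that a Borel set $A_T\subset T$ is given for each $T\in\mathscr T$. Pulling one of these sets back into each $W$ by \eqref{lip}, we obtain for all large $n$
\begin{equation}\label{volume}
\Big|\Big\{x\in J\colon d(\delta_x^n,\mu)<\varepsilon,\ f^n(x)\in\bigcup_{T\in\mathscr T}A_T\Big\}\Big|\geq e^{(h(\mu)-\varepsilon-t)n}\min_{T\in\mathscr T}|A_T|.
\end{equation}
The threshold for $n$ does not depend on the sets $A_T$.

As a by-product we recover a known fact \cite{Prz93,Riv20,Rue78}.

\begin{cor}\label{positive}
If $\mu\in\mathcal E$, then $\lambda(\mu)\geq h(\mu)\geq0$. In particular $\chi^+(\mu)=\lambda(\mu)$.
\end{cor}

\begin{proof}
Take $J=X$ and $A_T=T$ in \eqref{volume}. The left side is at most $1$, so $t\geq h(\mu)-\varepsilon$. Let $\varepsilon\to0$ and then $t\to\lambda(\mu)$.
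\end{proof}

\subsection{Ordering of ergodic measures}
For $\mu,\nu\in\mathcal E$, write $\mu\to\nu$ if every interval of positive $\mu$-measure has an iterate of positive $\nu$-measure. This relation is transitive.

\begin{lemma}\label{order}
For all $\mu,\nu\in\mathcal E$ we have $\mu\to\nu$ or $\nu\to\mu$.
\end{lemma}

\begin{proof}
The set $f(B)$ is null for every measure in $\mathcal E$. Indeed, either its points converge to $O$, or it is the single non-periodic point $f(c)$.

Suppose that $\mu\to\nu$ fails. Then there is an interval $J$ with $\mu(J)>0$ all of whose iterates are $\nu$-null. By Lemma~\ref{hit}, for some $k$ the set $f^k(J)\cup B$ is connected and contains $c$. Its image $H$ is a connected set with maximum $f(c)$, and $\mu(H)>0=\nu(H)$. If $\nu\to\mu$ failed as well, there would be a connected set $H'$ with maximum $f(c)$ and $\nu(H')>0=\mu(H')$. This is impossible, because one of $H$, $H'$ contains the other.
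\end{proof}

\subsection{Proof of Proposition~\ref{low}}
First, $s(\delta_O,J)\geq0=F(\delta_O)$ for every interval $J$. This follows from \eqref{pull}, because some iterate of $J$ contains a subinterval of $B$.

Any other measure in the proposition has the form $\mu=\sum_{i=1}^q\rho_i\mu_i$, with $\rho_i>0$, distinct ergodic $\mu_i$, and $\mu_1\in\mathcal E$. By Lemma~\ref{order} we can number the $\mu_i$ so that $\delta_O$ comes last if it occurs, and $\mu_i\to\mu_{i+1}$ whenever both are in $\mathcal E$. We prove by induction on $q$ that
\[
s(\mu,J)\geq F(\mu)\quad\text{for every interval $J$ with }\mu_1(J)>0.
\]

Let $t>\lambda(\mu_1)$, let $\varepsilon>0$ be small, and let $\mathscr T$ be given by Lemma~\ref{block} for $\mu_1$, $J$ and $\varepsilon$. If $q=1$, the claim follows from \eqref{volume} with $A_T=T$, on letting $\varepsilon\to0$ and then $t\to\lambda(\mu_1)=\chi^+(\mu_1)$.

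If $q\geq2$, write $\mu=\rho_1\mu_1+(1-\rho_1)\nu$. We have $s(\nu,T)\geq F(\nu)$ for every $T\in\mathscr T$. For $\nu=\delta_O$ this was shown above. Otherwise $T$ has an iterate of positive $\mu_2$-measure, and we use \eqref{pull} and the induction hypothesis. Put $n_1=\lfloor\rho_1n\rfloor$ and $n_2=n-n_1$. For large $n$, each of the sets
\[A_T=\{y\in T\colon d(\delta_y^{n_2},\nu)<\varepsilon\}\]
has Lebesgue measure at least $e^{(F(\nu)-\varepsilon)n_2}$. Apply \eqref{volume} to $\mu_1$ at time $n_1$ with these sets. Since
\[\delta_x^n=\frac{n_1}n\delta_x^{n_1}+\frac{n_2}n\delta_{f^{n_1}(x)}^{n_2},\]
we obtain for large $n$
\[
|\{x\in J\colon d(\delta_x^n,\mu)<2\varepsilon\}|\geq e^{(h(\mu_1)-\varepsilon-t)n_1}\,e^{(F(\nu)-\varepsilon)n_2}.
\]
Letting $n\to\infty$, then $\varepsilon\to0$, and then $t\to\chi^+(\mu_1)$ gives
\[s(\mu,J)\geq\rho_1F(\mu_1)+(1-\rho_1)F(\nu)=F(\mu).\]
This completes the induction.
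\qed

\section{Large deviations upper bound}

\subsection{Key upper bound}
For a continuous function $\phi$ on $X$, define the real number
\[P(\phi)=\sup_{\mu\in\mathcal M(f)}\Big(F(\mu)+\int\phi\,d\mu\Big).\]

\begin{prop}\label{up}
For every continuous function $\phi$,
\[\limsup_{n\to\infty}\frac1n\log\int_Xe^{S_n\phi}\,dx\leq P(\phi).\]
\end{prop}

\begin{proof}[Proof of the upper bound in Theorem~A]
Extended by $-\infty$ to all signed measures, $F$ is concave and bounded above. By the Fenchel--Moreau theorem \cite[Chapter~I, \S\S3--4]{ET}, its upper semicontinuous regularization is the infimum of its continuous affine majorants. That is,
\[I(\mu)=\sup_{\phi}\Big(\int\phi\,d\mu-P(\phi)\Big).\]
In particular $I$ is convex and lower semicontinuous.

Let $\mathcal C$ be closed and let $a<\inf_{\mathcal C}I$. By compactness, finitely many of the open sets $\mathcal G_\phi=\{\mu\colon\int\phi\,d\mu>P(\phi)+a\}$ cover $\mathcal C$. For each of them, Markov's inequality and Proposition~\ref{up} give
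\[
|\{x\colon\delta_x^n\in\mathcal G_\phi\}|\leq e^{-(P(\phi)+a)n}\int_Xe^{S_n\phi}\,dx\leq e^{-an+o(n)}.
\]
Sum over the cover and let $a\to\inf_{\mathcal C}I$.
\end{proof}

It remains to prove Proposition~\ref{up}. We fix $\phi$ and write $P=P(\phi)$.

\subsection{Derivative estimate}

\begin{lemma}\label{derivative}
Suppose that $c$ is not periodic, and let $\varepsilon>0$. There are $C,\eta>0$ such that for every $n\geq1$ and every interval $W$ with $|f^k(W)|\leq2\eta$ for $0\leq k<n$,
\[|W|\sup_W|(f^n)'|\leq Ce^{\varepsilon n}.\]
\end{lemma}

\begin{proof}
For an interval $J$ put $D(J)=|J|\sup_J|f'|/|f(J)|$. The chain rule gives
\[
|W|\sup_W|(f^n)'|\leq|f^n(W)|\prod_{k=0}^{n-1}D(f^k(W))\leq\prod_{k=0}^{n-1}D(f^k(W)).
\]
By non-flatness there is $K\geq1$ such that $K^{-1}|x-c|^{l-1}\leq|f'(x)|\leq K|x-c|^{l-1}$ on $X$. Let $R=\max_{x\in J}|x-c|$. Since $|J|\leq2R$, the quarter of $J$ adjacent to an endpoint farthest from $c$ stays at distance at least $R/2$ from $c$. Hence $|f(J)|\geq\frac14|J|K^{-1}(R/2)^{l-1}$, and
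\[D(J)\leq C:=2^{l+1}K^2\quad\text{for every interval }J.\]

Choose $N$ with $C^{1/N}\leq e^{\varepsilon/2}$, and a neighborhood $V$ of $c$ with $f^j(V)\cap V=\emptyset$ for $0<j<N$. The function $\log|f'|$ is uniformly continuous outside any neighborhood of $c$. So, for small $\eta$, every interval $J$ with $|J|\leq2\eta$ either lies in $V$ or satisfies $D(J)\leq e^{\varepsilon/2}$. We have $f^k(W)\subset V$ for at most $n/N+1$ values of $k<n$. The product above is therefore at most $C^{n/N+1}e^{\varepsilon n/2}\leq Ce^{\varepsilon n}$.
\end{proof}

\subsection{Horseshoes}

\begin{lemma}\label{horseshoe}
Suppose that $O$ does not exist. Let $m\geq1$, and let $W_1,\ldots,W_q$ be pairwise disjoint intervals such that each $f^m(W_i)$ contains all of them. If $w_i>0$ and $w_i|(f^m)'|\leq e^{S_m\phi}$ on $W_i$ for each $i$, then $\sum_iw_i\leq e^{mP}$.
\end{lemma}

\begin{proof}
Put $w=\sum_iw_i$ and $p_i=w_i/w$. The itinerary map is a continuous semiconjugacy from $f^m$, on the compact set $\bigcap_{j\geq0}f^{-jm}(\bigcup_iW_i)$, onto the full shift on $q$ symbols. The Bernoulli measure with weights $p_i$ has an $f^m$-invariant lift $\nu$: take any lift, and a limit point of the averages of its iterates. Then $\nu(W_i)=p_i$, and $\nu$ has entropy at least $-\sum_ip_i\log p_i$ for $f^m$.

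Let $\mu=\frac1m\sum_{j=0}^{m-1}f^j_*\nu\in\mathcal M(f)$. Then $mh(\mu)$ is the entropy of $\nu$ for $f^m$. Also $\chi^+(\mu)=\lambda(\mu)$, by Corollary~\ref{positive} and ergodic decomposition. Hence
\begin{align*}
mP&\geq mh(\mu)+\int\big(S_m\phi-\log|(f^m)'|\big)\,d\nu\\
&\geq\sum_ip_i(-\log p_i+\log w_i)=\log w.\qedhere
\end{align*}
\end{proof}

\subsection{Orbits starting near the critical point}
Put $Z=\{c\}\cup O$ if $O$ exists and is hyperbolic attracting, and $Z=\{c\}$ otherwise.

\begin{lemma}\label{near}
For every $\varepsilon>0$ there is a compact neighborhood $U$ of $Z$ such that
\[\limsup_{n\to\infty}\frac1n\log\int_Ue^{S_n\phi}\,dx\leq P+2\varepsilon.\]
\end{lemma}

\begin{proof}
If $O$ exists, then $\frac1nS_n\phi$ converges to $\int\phi\,d\delta_O$ uniformly near $Z$. This limit is at most $P$ because $F(\delta_O)=0$, and we are done.

Suppose that $O$ does not exist. Take $C$ and $\eta$ from Lemma~\ref{derivative}, and decrease $\eta$ so that $\phi$ varies by at most $\varepsilon$ on intervals of length at most $2\eta$. Cut $X$ into intervals of length at most $\eta/3$. By Lemma~\ref{hit} each of them has an iterate with $c$ in its interior. Let $U$ be the intersection of these finitely many iterates. It is an interval with $c$ in its interior, and there is $N\geq1$ such that
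\begin{equation}\label{cover}
\text{if $J$ is an interval with $|J|\geq\eta$, then $f^j(J)\supset U$ for some $0\leq j\leq N$.}
\end{equation}

\medskip
\noindent{\bf Case 1:} {\it $|f^k(U)|\leq2\eta$ for every $k\geq0$.}
By Lemma~\ref{hit} applied to $f(U)$, there is $p\geq1$ with $c\in f^p(U)$. The intervals $f(U)$ and $f^{p+1}(U)$ both have maximum $f(c)$, so one contains the other. Either way, $f^p$ has a fixed point $z\in f(U)$. Lemma~\ref{derivative} with $W=f(U)$ shows that the invariant measure $\mu=\delta_z^p$ has $F(\mu)\geq-\varepsilon$. For $x\in U$ and $k\geq1$, the points $f^k(x)$ and $f^{k-1}(z)$ both lie in $f^k(U)$. Hence, uniformly on $U$,
\[S_n\phi\leq\Big(\int\phi\,d\mu+\varepsilon\Big)n+O(1)\leq(P+2\varepsilon)n+O(1).\]

\medskip
\noindent{\bf Case 2:} {\it $|f^i(U)|>2\eta$ for some $i\geq0$.}
Enlarge $N$ so that $i\leq N$, and let $n>N$. By Lemma~\ref{cut}, cut $U$ into intervals $W$ with
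\[\eta\leq\max_{0\leq k\leq n}|f^k(W)|\leq2\eta.\]
By \eqref{cover}, for each $W$ there is $m=m(W)\leq n+N$ with $f^m(W)\supset U$. Then $|f^{m+i}(W)|>2\eta$, which forces $m+i>n$. Thus $n-N<m\leq n+N$.

Apply Lemma~\ref{derivative} and the choice of $\eta$ up to time $\min\{m,n\}$, and use trivial bounds for the remaining steps, of which there are at most $N$. On $W$ this gives
\[
|W|\,|(f^m)'|\leq C\|f'\|^Ne^{\varepsilon n}\quad\text{and}\quad S_m\phi\geq\sup_WS_n\phi-\varepsilon n-N\|\phi\|.
\]
So, with $C_1=C\|f'\|^Ne^{N\|\phi\|}$, the number
\[w(W)=C_1^{-1}e^{-2\varepsilon n}\,|W|\sup_We^{S_n\phi}\]
satisfies $w(W)|(f^m)'|\leq e^{S_m\phi}$ on $W$.

Number the intervals $W$ from left to right, and sort them into at most $4N$ classes by the value of $m(W)$ and the parity of their number. The intervals in one class are pairwise disjoint, so Lemma~\ref{horseshoe} applies to each class. We conclude that
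\[
\int_Ue^{S_n\phi}\,dx\leq C_1e^{2\varepsilon n}\sum_Ww(W)\leq4NC_1e^{N|P|}e^{(P+2\varepsilon)n}.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{up}}
Let $\varepsilon>0$ and take $U$ from Lemma~\ref{near}. Choose a continuous function $u\colon X\to[0,1]$ that equals $1$ on $Z$ and vanishes outside $U$. The function
\[\gamma=-\log(|f'|+u)\]
is continuous, and equals $-\log|f'|$ outside $U$. We claim that $\int\gamma\,d\mu\leq-\chi^+(\mu)$ for every ergodic $\mu$. If $\lambda(\mu)\geq0$, this follows from $\gamma\leq-\log|f'|$. Otherwise, by Corollary~\ref{positive}, $\mu=\delta_O$ and $O$ is hyperbolic attracting. Then $\gamma\leq0$ on $O$ and $\chi^+(\mu)=0$.

The variational principle \cite[Theorem~9.10 and Corollary~9.10.1]{Wal82} states that the topological pressure of a continuous function $g$ is the supremum of $h(\mu)+\int g\,d\mu$ over ergodic $\mu$. So the topological pressure of $\phi+\gamma$ is at most $P$. Fix $r>0$ with $[c-r,c+r]\subset U$. By the definition of pressure and by Lemma~\ref{near}, there is $C_2\geq1$ such that for every $k\geq0$ and every $(k,r)$-separated set $E$,
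\begin{equation}\label{two}
\sum_{x\in E}e^{S_k(\phi+\gamma)(x)}\leq C_2e^{(P+3\varepsilon)k}\quad\text{and}\quad\int_Ue^{S_k\phi}\,dx\leq C_2e^{(P+3\varepsilon)k}.
\end{equation}

Let $X_k=\{x\colon f^j(x)\notin U\text{ for }0\leq j<k\}$. For every $y$, the set $X_k\cap f^{-k}(y)$ is $(k,r)$-separated. Indeed, one step before two of its orbits merge, they lie outside $U$ on opposite sides of $c$. On $X_k$ we have $|(f^k)'|=e^{-S_k\gamma}$. So, for every Borel function $g\geq0$, the change of variables $y=f^k(x)$ gives
\begin{align*}
\int_{X_k}e^{S_k\phi}\,(g\circ f^k)\,dx&=\int_Xg(y)\sum_{x\in X_k\cap f^{-k}(y)}e^{S_k(\phi+\gamma)(x)}\,dy\\
&\leq C_2e^{(P+3\varepsilon)k}\int_Xg\,dy.
\end{align*}
Now $X$ is the union of $X_n$ and the sets $X_k\cap f^{-k}(U)$, $0\leq k<n$. Apply the last inequality with $g=1$ for $k=n$, and with $g=1_U\,e^{S_{n-k}\phi}$ for $k<n$. Together with the second estimate in \eqref{two}, this yields
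\[\int_Xe^{S_n\phi}\,dx\leq(n+1)C_2^2\,e^{(P+3\varepsilon)n}.\]
Since $\varepsilon$ is arbitrary, Proposition~\ref{up} follows, and with it Theorem~A.
\qed

\begin{remark}
The negative Schwarzian derivative entered only through (S) and (W). Non-flatness entered only through (W) and the comparison of $|f'(x)|$ with $|x-c|^{l-1}$. The proof therefore applies to any $C^1$ unimodal map with these three properties.
\end{remark}

\end{document}
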